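\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
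\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{Integrable pentagram maps on general Grassmannians\\ and on the Cayley plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define, by joins and intersections, a pentagram map on polygons in every Grassmannian $\Gr(p,q)$ with $q\ne 2p$, and we study it together with the pentagram map of the octonionic projective plane. We prove that all these maps are completely integrable. On twisted polygons they have a Lax representation, an invariant Poisson structure and a complete family of integrals in involution. The components of a generic level set are birational to abelian varieties, on which an iterate of the map is a translation. The last statement also holds for closed polygons with sufficiently many vertices. For the octonionic plane the Lax matrices lie in the loop group of $E_6$.
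\end{abstract}

\section{Introduction}

The pentagram map sends a planar polygon to the polygon cut out by its shortest diagonals. It was introduced by Schwartz (\cite{Sch}), and its Liouville integrability on twisted polygons was proved in \cite{OST}. Closed polygons were treated in \cite{OST2} and \cite{Sol}, and the second of these papers linearizes the map on Jacobians. Generalizations to higher dimensional projective spaces followed (\cite{GSTV}, \cite{KS1}, \cite{KS2}, \cite{MB}). For generic polygons these papers give Lax representations in all dimensions and algebraic integrability in dimension three. Invariant Poisson structures were found in \cite{Iz}.

It is natural to ask which other geometries carry an integrable pentagram map. Felipe and Mar\'{\i} Beffa (\cite{FMB}) defined a map on the Grassmannians $\Gr(n,mn)$ and obtained a Lax representation from a scaling symmetry. For $\Gr(n,3n)$, Ovenhouse (\cite{Ov}) found a noncommutative Poisson structure for which the invariants commute. Hand and Izosimov (\cite{HI}) gave a Lax form in the projective plane over any stably finite ring.

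All these geometries are projective spaces over associative rings. A polygon in such a space solves a linear difference equation, and the Lax representation is read off from that equation. Two natural cases are left out. The first is the general Grassmannian, beginning with the lines in $\PP^4$, where the span of two vertices is already a hyperplane and there are no obvious diagonals to intersect. The second is the octonionic, or Cayley, plane. There Schwartz's definition makes sense word for word, but Desargues' theorem fails and the coordinates are not associative. As far as we know, no integrability result was available in either case.

In this paper we settle both cases with one argument. The map is easy to describe in the first new Grassmannian. Given lines $y_i$ in $\PP^4$, form the points $p_i=y_i\cap(y_{i+1}+y_{i+2})$ and the planes $\pi_i=y_i+p_{i+1}$. The new $i$th line joins $p_i$ to the point $\pi_i\cap\pi_{i+2}$. The general formula is in definition \ref{def:T}. On a projective plane, including $\Gr(n,3n)$ and the Cayley plane, it gives the inverse of the usual pentagram map.

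Our main result, theorem \ref{thm:main}, says that for every $N$ this map is integrable on twisted $N$-gons, in both the Liouville and the algebraic sense, and it computes the dimension of the invariant tori. For the Cayley plane the phase space has dimension $16N$, and the tori are Prym varieties of type $E_6$, of dimension $8N-4$ for odd $N$ and $8N-6$ for even $N$. Theorem \ref{thm:closed} proves algebraic integrability on closed polygons for large $N$.

In section 3 we construct a discrete moving frame (in the sense of \cite{MMW}) from the osculating flags of a polygon. The resulting normal form is a relative of the cross-sections of \cite{St} and \cite{HL}. In section 4 we define the map and find its Lax representation. The scaling behind it is in general nonlinear: it multiplies a quasideterminant. In section 5 we construct the Poisson structure. The idea of treating a pentagram map as a refactorization in a Poisson--Lie group comes from \cite{Iz}; see also \cite{FM}.

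In section 6 we study the spectral curve, in the cameral form of \cite{Do}, which was used for Sklyanin brackets over an elliptic curve in \cite{HM}. Most of the work is at the two poles of the Lax matrix. Section 7 proves integrability for twisted polygons, and section 8 for closed ones.

\section{Definitions and notations}

We work over $\CC$. The space $X$ and its group $G$ will be one of the following.
\begin{itemize}
\item[(a)] $X=\Gr(kn,mn)$, with $k$ and $m$ coprime and $0<2k<m$, and $G=\PGL(mn)$. Up to passing to annihilators, this is every $\Gr(p,q)$ with $q\ne2p$.
\item[(b)] $X$ is the complex Cayley plane, the projectivized set of rank one Hermitian $3\times3$ matrices over the complexified octonions, and $G$ is the adjoint group $E_6$. Here we put $m=3$, $k=1$.
\end{itemize}
Let $r$ be the rank of $G$. In both cases $G$ contains $\PGL(m)$, which acts on $\CC^m\otimes\CC^n$ or by $h\mapsto ghg^T$. Let $S$ be its diagonal torus and $L$ the centralizer of $S$ in $G$. The weights of $S$ decompose the Lie algebra into {\it blocks},
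\[
\g=\lf\oplus\bigoplus_{a\ne b}\g_{ab},\qquad 1\le a,b\le m,
\]
with $\dim\g_{ab}=n^2$ or $8$. We write $U_{ab}=\exp\g_{ab}$. The symbol $e_a$ denotes the $a$th summand $\CC^n$ in case (a), and the $a$th vertex of the coordinate triangle in case (b). Brackets $\langle\ \rangle$ and the sign $+$ denote joins.

We use the following standard facts about the Cayley plane (see \cite{LM} for its geometry). The only line through $e_a$ and $e_b$ is the coordinate line $\langle e_a,e_b\rangle$, and two coordinate lines meet only at their common vertex. The group $U_{ab}$ fixes $e_a$, all lines through $e_a$, and the third vertex, and it moves $e_b$ freely along $\langle e_a,e_b\rangle$. Finally, $\lf\subset\lf\oplus\g_{ab}\oplus\g_{ba}$ is the inclusion $\so_8\oplus\so_2\oplus\CC\subset\so_{10}\oplus\CC$.

Let $B$ and $B^-$ be the block upper and lower triangular subgroups. They are the stabilizers of the flags $\langle e_1,\dots,e_j\rangle$ and $\langle e_{m-j+1},\dots,e_m\rangle$. Put
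\[
o=\langle e_1,\dots,e_k\rangle,\quad o^-=\langle e_{k+1},\dots,e_m\rangle,\quad \n=\bigoplus_{a\le k<b}\g_{ab},\quad U=\exp\n .
\]
The stabilizers $P$ and $P^-$ of $o$ and $o^-$ are opposite parabolic subgroups, $X=G/P$, and the unipotent radical $U$ of $P$ is abelian. Let $\n^-$ be the subalgebra opposite to $\n$. Let $t^\omega=\mathrm{diag}(t,\dots,t,1,\dots,1)\in S$, with $k$ entries equal to $t$, and let $w\in\PGL(m)$ be the permutation $a\mapsto a+k$ mod $m$. We call $y\in X$ and $x\in G/P^-$ {\it incident} if $\dim y\cap x=n$ in case (a), and if the point $y$ lies on the line $x$ in case (b).

The spectral parameter will be $z$, and {\it we always write $t=z^{-1}$}. When dealing with loops we extend the indices to $\ZZ$ by $e_{a+m}=te_a$. This defines $U_{ab}$ for all $a\not\equiv b$ mod $m$; for instance $U_{10}=\exp(t\g_{1m})$, a group normalized by $B$. The loop
\[
\Lambda=t^\omega w
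\]
acts on indices by $a\mapsto a+k$, and $\Lambda^m=1$ in $\PGL(m)$. We denote by $s_a$ the $m$-periodic transposition of $a$ and $a+1$.

Let $\Bb\subset G[[z]]$ be the preimage of $B$. This parahoric subgroup is topologically generated by $L$ and the $U_{ab}$ with $a<b$, so $\Lambda$ normalizes it. Let $\Bb^a$ be the parahoric subgroup generated by $\Bb$ and $U_{a+1,a}$. Then $\Lambda\Bb^a\Lambda^{-1}=\Bb^{a+k}$, and $\Bb^a\subset G[[z]]$ if $a\not\equiv0$. The group $U_{a+1,a}$ maps isomorphically onto an open subset of the projective variety $\Bb^a/\Bb$, and its generic element lies in $U_{a,a+1}Ls_aU_{a,a+1}$.

\section{The moduli space of twisted polygons in $X$}

A {\it twisted $N$-gon} is a sequence $y=(y_i)_{i\in\ZZ}$ in $X$ together with a monodromy $M\in G$ such that $y_{i+N}=My_i$. It is {\it closed} if $M=1$. Twisted $N$-gons form the variety $X^N\times G$. The action of $G$ on it is generically free, because the centralizer of a generic $M$ is a torus acting faithfully on $X$. We denote by $\Pm_N$ a smooth quotient of a dense open subset, which we shrink when convenient. Its dimension is $N\dim X$.

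The {\it osculating flags} of a generic polygon are defined by $F_i^0=0$ and
\begin{equation}\label{flags}
F_i^{j+k}=y_i+F_{i+1}^j\quad(j+k\le m),\qquad F_i^{j+k-m}=y_i\cap F_{i+1}^j\quad(j+k>m).
\end{equation}
Since $k$ generates $\ZZ/m$, this produces $F_i^1,\dots,F_i^m$ in $m$ steps, and $F_i^k=y_i$. In the Cayley plane $F_i^2$ is the line through $y_i$ and $y_{i+1}$.

\begin{lemma}\label{lem:frames}
Given $\rho_0\in G$ and $N$-periodic sequences $A_i\in\n$, $\ell_i\in L$, put
\begin{equation}\label{frame}
\rho_{i+1}=\rho_i\exp(A_i)\ell_iw,\qquad y_i=\rho_io .
\end{equation}
The resulting map to $X^N\times G$ is a submersion onto a dense open set. A polygon in the image determines the frames $\rho_i$ up to right multiplication by a periodic sequence in $L$. Moreover $F_i^j=\rho_i\langle e_1,\dots,e_j\rangle$, and this formula holds whenever $\rho_i^{-1}\rho_{i+1}\in UwB$ for all $i$.
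\end{lemma}

\begin{proof}
Let $\rho_{i+1}\in\rho_i\exp(A_i)wB$. In the frame $\rho_i\exp(A_i)$, the subspaces $\rho_i\langle e_1,\dots,e_j\rangle$ and $\rho_{i+1}\langle e_1,\dots,e_j\rangle$ are $\langle e_1,\dots,e_j\rangle$ and $\langle e_{k+1},\dots,e_{k+j}\rangle$, with indices mod $m$. So they satisfy (\ref{flags}).

Now assume (\ref{frame}) and let $E_i^j=\rho_i\langle e_{m-j+1},\dots,e_m\rangle$. The group $U$ fixes every subspace that contains $o$ or is contained in $o$. Hence $E^j_{i+1}=\rho_i\langle e_{k-j+1},\dots,e_k\rangle$, and the flags $E_i$ satisfy (\ref{flags}) for the polygon read backwards. Thus $y$ determines $\rho_iB$ and $\rho_iB^-$, and therefore $\rho_iL$.

The quotient of our data by the free action of $L^N$ is a smooth variety of dimension $\dim G+N\dim X$ which maps injectively to $X^N\times G$. An injective morphism between smooth irreducible complex varieties of equal dimension is an open embedding.
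\end{proof}

An element $A\in\n$ is a $k\times(m-k)$ block matrix. Let $\widehat A$ be formed by its last $k$ block columns, and write
\begin{equation}\label{quasi}
\widehat A=\begin{pmatrix}b&A_{1m}\\ D&b'\end{pmatrix},\qquad C=A_{1m}-bD^{-1}b'\in\g_{1m},\qquad A'=A-C .
\end{equation}
So $C$ is a quasideterminant in the sense of \cite{GR}. If $k=1$, and in particular for the Cayley plane, $C=A_{1m}$. We call a polygon {\it regular} if it has the form (\ref{frame}) with all $D_i$ invertible.

The quasideterminant has a geometric meaning. For $C'\in\g_{1m}$,
\begin{equation}\label{incid}
w^{-1}o\ \text{ and }\ \exp(A-C')o^-\ \text{ are incident}\iff C'=C .
\end{equation}
Indeed, $w^{-1}o=\langle e_{m-k+1},\dots,e_m\rangle$. In case (a) the intersection is the kernel of $\widehat A-C'$, which has dimension $n$ exactly when $C'=C$. In case (b) the point $\exp(C'-A)e_3=\exp(C'-C)e_3$ lies on $\langle e_1,e_3\rangle$, so it lies on $\langle e_2,e_3\rangle$ only when it equals $e_3$.

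\section{The pentagram map on $X$}

\subsection{Definition of the map}

\begin{definition}\label{def:T}
The {\it pentagram map} takes a generic polygon $y$ to the polygon, with the same monodromy, whose vertices are
\[
T(y)_i=F_i^{k-1}+\left(F_i^{k+1}\cap F_{i+2}^{m-k}\right).
\]
\end{definition}

By the modular law this formula commutes with passing to annihilators, so assuming $2k<m$ loses nothing. For $\Gr(n,2n)$, which is a projective line, it only shifts the indices.

\begin{example}
For $m=3$ we get $T(y)_i=\langle y_i,y_{i+1}\rangle\cap\langle y_{i+2},y_{i+3}\rangle$. The diagonals $\langle T(y)_i,T(y)_{i+2}\rangle$ and $\langle T(y)_{i+1},T(y)_{i+3}\rangle$ meet at $y_{i+3}$. So, up to a shift of indices, $T$ is inverse to Schwartz's map, and on $\Gr(n,3n)$ to the map of \cite{FMB}. For $k=n=1$ it is the inverse of a dented map of \cite{KS2}. For $k=1$ and $m>3$ it is not the short-diagonal map of \cite{FMB}.
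\end{example}

\begin{lemma}\label{lem:T}
If $y$ is regular, then $T(y)_i=\rho_{i+1}\exp(C_{i+1})w^{-1}o$.
\end{lemma}

\begin{proof}
Use the frame $\rho_{i+1}$ and write $A=A_{i+1}$. Then
\[
F_i^{k-1}=\langle e_{m-k+1},\dots,e_{m-1}\rangle,\quad F_i^{k+1}=\langle e_{m-k+1},\dots,e_m,e_1\rangle,\quad F_{i+2}^{m-k}=\exp(A)o^-.
\]
In case (a) the last two spaces meet in the vectors $v+\widehat Av$ with $v=(-D^{-1}b'v_m,v_m)$, and for these $\widehat Av=Cv_m$. Adding $F_i^{k-1}$ gives the formula. In case (b) the two lines are the images under $\exp(A)$ of $\langle e_1,e_3\rangle$ and $\langle e_2,e_3\rangle$. They meet at $\exp(A)e_3=\exp(C)e_3$.
\end{proof}

\subsection{A Lax representation for the pentagram map}

We define the {\it Lax sequence} of a regular polygon and its monodromy by
\begin{equation}\label{Q}
Q_i(z)=\exp(A_i'+tC_i)\,\ell_i\Lambda=\exp(A'_i)\,t^\omega\exp(C_i)\,\ell_iw,\qquad M(z)=Q_0\cdots Q_{N-1}.
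\end{equation}
At $z=1$ we recover (\ref{frame}). Replacing $t$ by $\mu t$ gives another Lax sequence, obtained by the {\it scaling}
\begin{equation}\label{scaling}
(A_i',\,C_i,\,\ell_i)\mapsto(A_i',\,\mu C_i,\,\ell_i\mu^\omega).
\end{equation}

We first characterize Lax sequences without coordinates. A {\it gauge} is a substitution $Q_i\mapsto\gamma_i^{-1}Q_i\gamma_{i+1}$ with $\gamma_i$ periodic, and it is {\it constant} if $\gamma_i\in G$. Let $\Zc=Gt^\omega G$. Given a periodic sequence $Q_i=g_it^\omega h_i$ in $\Zc$ and frames with $\rho_{i+1}=\rho_iQ_i(1)$, put
\[
y_i=\rho_ig_io=\rho_{i+1}h_i^{-1}o,\qquad x_i=\rho_ig_io^- .
\]
Then $\rho_iQ_i\rho_{i+1}^{-1}$ is the conjugate of $t^\omega$ attached to the opposite pair $(y_i,x_i)$. Hence sequences in $\Zc$ up to constant gauge are the same as twisted sequences of opposite pairs up to $G$. We will need the condition
\begin{equation}\tag{I}\label{I}
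y_{i-1}\text{ and }x_i\text{ are incident for all }i .
\end{equation}
Put $\Rc=U\Lambda B$ and $\Zc^0=U_{10}\Rc$. Both $\Zc^0=Ut^\omega U_{1m}wB$ and $\Rc U_{10}=UU_{k+1,k}\Lambda B$ lie in $\Zc$.

\begin{lemma}\label{lem:char}
{\rm(a)} $\Zc\cap\Bb\Lambda=\Rc$ and $\Zc\cap U_{10}\Bb\Lambda=\Zc^0$. In particular, $\Zc^0$ is open in $\Zc\cap\Bb^0\Lambda$.

{\rm(b)} If a sequence in $\Zc^0$ has a regular polygon, a constant gauge in $B$ takes it to $\exp(A_i+(t-1)C'_i)\ell_i\Lambda$ for some $C_i'\in\g_{1m}$. This is a Lax sequence if and only if {\rm(\ref{I})} holds.

{\rm(c)} If two sequences in $\Zc$ differ by left and right factors in the kernel of $G[[t]]\to G$, and one satisfies {\rm(\ref{I})}, then so does the other.
\end{lemma}

\begin{proof}
(a) We have $U_{10}\Bb\Lambda=\Lambda U_{m-k+1,m-k}\Bb\subset t^\omega G[[z]]$, and the stabilizer of $t^\omega G[[z]]$ in $G$ is $P$. So an element of the intersection can be written $g\Lambda h$ with $g\in U$, $h\in G$. As $U$ commutes with $U_{10}$, it follows that $h\in U_{m-k+1,m-k}B$, and that $h\in B$ if the element lies in $\Bb\Lambda$.

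(b) Here $y_i=\rho_io$ and $Q_i(1)\in UwB$. By lemma \ref{lem:frames} the cosets $\rho_iB$ are the osculating flags, so a gauge in $B$ gives frames as in (\ref{frame}). It preserves $\Zc^0$. Write $Q_i=\exp(A_i''+tC_i')\Lambda b_i$ and set $z=1$. Since $U\cap wBw^{-1}=1$, we get $A_i''+C_i'=A_i$ and $wb_i=\ell_iw$. The last claim is (\ref{incid}).

(c) In the frame $\rho_i$, the element $x_i$ is determined by the coset $Q_iG[[t]]=g_it^\omega G[[t]]$, and $y_{i-1}$ by $Q_{i-1}^{-1}G[[t]]=h_{i-1}^{-1}t^{-\omega}G[[t]]$. The kernel fixes all such cosets, since the weights of $\omega$ on $\g$ are $0,\pm1$.
\end{proof}

\begin{theorem}\label{thm:lax}
The map $T$ is birational. If $y$ and $T(y)$ are regular, the Lax sequence of $T(y)$ is, up to a constant gauge,
\begin{equation}\label{lax}
\widetilde Q_i=\exp(-tC_i)\,Q_i\,\exp(tC_{i+1}),
\end{equation}
and $T(y)$ determines $y$ among such polygons.
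\end{theorem}

\begin{proof}
We have $\widetilde Q_i=\exp(A'_i)\ell_i\Lambda\exp(tC_{i+1})\in ULU_{k+1,k}\Lambda$, which lies in $\Zc\cap\Bb^k\Lambda$. With the frames $\rho_i\exp(C_i)$, the polygon of $\widetilde Q$ is $T(y)$, by lemma \ref{lem:T}. By lemma \ref{lem:char}(c), $\widetilde Q$ satisfies (\ref{I}).

Assume first that $y$ is close to a regular polygon with all $C_i=0$. Then $T(y)$ is close to $y$, hence regular, and $\widetilde Q$ is close to a sequence in $\Rc$. Consider any sequence in $\Zc\cap\Bb^a\Lambda$ close to $\Rc$, with $a\not\equiv0$. It factors as $\gamma_iR_i$, with $R_i\in\Bb\Lambda$ and with $\gamma_i\in U_{a+1,a}\subset G$ close to $1$. The constant gauge $\gamma_i$ takes it to $R_i\gamma_{i+1}\in\Zc\cap\Bb^{a+k}\Lambda$. We apply this step to $\widetilde Q$ for $a=k,2k,\dots,(m-1)k$. The result lies in $\Zc\cap\Bb^0\Lambda$ and is close to $\Rc$, so it lies in $\Zc^0$. By lemma \ref{lem:char}(b), it is equivalent to the Lax sequence of $T(y)$.

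This equivalence says that the two sequences define the same $x_i$. That is an identity between regular maps on the irreducible variety where $y$ and $T(y)$ are regular, so it holds on all of this variety.

Next, since $\Lambda^m=1$,
\[
Q_i\cdots Q_{i+m-1}\in\exp(tC_i)\,\Bb\,\Bb^k\,\Bb^{2k}\cdots\Bb^{(m-1)k}\subset\exp(tC_i)\,G[[z]].
\]
Thus $\widetilde Q_i\cdots\widetilde Q_{i+m-1}\in G[[z]]\exp(tC_{i+m})$. An element of $G[t]$ equal to $1$ at $t=0$ is determined by its coset modulo $G[[z]]$. So $\widetilde Q$ and its frames determine the $C_i$, and then $Q$ and its frames, in a way that commutes with constant gauges. Hence $T$ is injective on a dense open subset of $X^N\times G$, and therefore birational.
\end{proof}

It follows that $T$ commutes with (\ref{scaling}) and preserves $\chi(M(z))$ for every regular class function $\chi$ on $G$. We call the coefficients of these Laurent polynomials the {\it spectral invariants}.

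\section{An invariant Poisson structure}

Let $(\ ,\ )$ be the Killing form, and for $\xi,\eta\in\g[z,t]$ let $\langle\xi,\eta\rangle$ be the constant term of $(\xi,\eta)$. We write $\xi=\xi_{<0}+\xi_{(0)}+\xi_{>0}$ according to the powers of $z$. Fix a Borel subgroup in $B$ and a maximal torus in it that contains $S$. Let $\Rs$ be $\pm\frac12$ on the positive and negative affine root spaces, and zero on the Cartan subalgebra. For a function $f$ of finitely many Fourier coefficients of a loop $Q$, define $\xi^f$ by $df(\dot Q)=\langle\xi^f,\dot QQ^{-1}\rangle$, and let $\eta^f=\Ad(Q)^{-1}\xi^f$. The Sklyanin bracket
\[
\{f,f'\}=\langle\Rs\xi^f,\xi^{f'}\rangle-\langle\Rs\eta^f,\eta^{f'}\rangle
\]
is a Poisson bracket on $G[z,t]$ for which multiplication is a Poisson map (\cite{STS}, \cite{Wi}). The Hamiltonian field of $f$ is $\dot Q=(\Rs\xi)Q-Q(\Rs\eta)$. Since $\xi Q=Q\eta$, we may replace $\Rs$ here by $\Rs\pm\frac12$. The first choice takes values in the Lie algebra of $\Bb$. The second takes values in that of $\Bb^-$, the preimage of $B^-$ in $G[[t]]$.

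This gives several finite dimensional Poisson submanifolds. At $Q\in\Zc$ the vector $\dot QQ^{-1}$ lies in
\[
(\g[z]+\Ad(Q)\g[z])\cap(\g[t]+\Ad(Q)\g[t])=\g+\Ad(Q)\g ;
\]
it is enough to check this equality at $Q=t^\omega$, where both sides are $\g+t\n+z\n^-$. So $\Zc$ is Poisson. Hamiltonian flows on $\Zc$ preserve the double cosets of $\Bb$, so $\Rc$ and $\Zc^0$ are Poisson by lemma \ref{lem:char}(a). The group $\Gamma=LU_{10}$ is Poisson too, because it lies in $\Bb^0\cap\Bb^-$ and has the same Lie algebra.

Give $\Zc^N$ the product structure, and let $\Vc$ be the space of constant gauge classes lying over $\Pm_N$. It is a smooth bundle over $\Pm_N$, whose fibers are the choices of $x_i$. By lemma \ref{lem:char}(b) the sequences in $\Zc^0$ define a submanifold $\Vc^0$, and the Lax sequences embed $\Pm_N$ in $\Vc^0$ as the locus (\ref{I}).

For a periodic sequence $a$ of $\g$-valued functions we write
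\[
(\partial a)_i=a_i-\Ad(Q_i)a_{i+1},
\]
and we call $a$ a {\it commuting sequence} if $\partial a=0$. We identify a tangent vector $\dot Q$ with the sequence $\dot Q_iQ_i^{-1}$. The gauge directions are then the $\partial\gamma$ with $\gamma_i\in\g$.

\begin{theorem}\label{thm:poisson}
The bracket descends to $\Vc$, and $\Pm_N$ is a Poisson submanifold. The induced structure on $\Pm_N$ is preserved by $T$, and the spectral invariants are in involution.
\end{theorem}

\begin{proof}
Let $f$ be invariant under constant gauges, with gradients $\xi_i,\eta_i$ in the $i$th factor. Invariance means $(\xi_i)_{(0)}=(\eta_{i-1})_{(0)}$. So the constant terms contribute only a gauge direction to the Hamiltonian field. Up to such directions, the field is given by either of the formulas
\begin{equation}\label{flow}
\dot Q_i=-(\xi_i)_{<0}Q_i+Q_i(\eta_i)_{<0},\qquad \dot Q_i=(\xi_i)_{>0}Q_i-Q_i(\eta_i)_{>0}.
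\end{equation}
These are equivariant under constant gauges, so the bracket descends to $\Vc$. The submanifold $\Vc^0$ is Poisson because $\Zc^0$ is. By the first formula and lemma \ref{lem:char}(c), the flows preserve (\ref{I}). Hence $\Pm_N$ is Poisson.

Consider the two Poisson maps from an open subset of $(\Gamma\times\Rc)^N$ to $\Vc$ given by
\[
\phi_1(\gamma,R)=(\gamma_iR_i),\qquad\phi_2(\gamma,R)=(R_i\gamma_{i+1}).
\]
The first has image $\Vc^0$ and admits local sections. We claim that $\phi_2$ is constant on its fibers. Moving the $L$-part of $\gamma_i$ into $R_i$ changes $R_i\gamma_{i+1}$ by a constant gauge, so we may take $\gamma_i\in U_{10}$, and then the factorization $\gamma_iR_i$ is unique. A constant gauge between two sequences in $\Zc^0$ preserves the osculating flags, so it lies in $B$. Since $B$ normalizes $U_{10}$, it respects the factorization. This proves the claim. Thus $\phi_2=\widehat T\circ\phi_1$ for a Poisson map $\widehat T:\Vc^0\to\Vc$, defined near the generic point of $\Pm_N$. By (\ref{lax}) it restricts to $T$ on $\Pm_N$.

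If $f$ is a coefficient of $\chi(M(z))$, then $\xi_i=c_i$ and $\eta_i=c_{i+1}$, where
\begin{equation}\label{grad}
c_i=z^j\,\nabla\chi(Q_iQ_{i+1}\cdots Q_{i+N-1})
\end{equation}
is a commuting sequence. The field (\ref{flow}) is $-\partial(c_{<0})$. It acts on $M(z)$ by conjugation, so it preserves all spectral invariants.
\end{proof}

\section{The spectral curve}

To see that there are enough integrals, we must understand the centralizer of $M(z)$ at every point of $\PP^1$. Let $\Delta$ be the class function on $G$ equal to $\prod_\alpha(1-\alpha)$ on a maximal torus, the product being over all roots. It is nonzero exactly at the regular semisimple elements.

\subsection{Finite nonzero values of the parameter}

Let $G^\circ$ be the set of regular elements (those with centralizer of dimension $r$) whose semisimple part $\sigma$ has a centralizer of semisimple rank at most one. Its complement has codimension at least two (\cite{St}). Near a point of $G^\circ$ where $\Delta=0$, every element can be conjugated, holomorphically, to
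\begin{equation}\label{sl2}
\sigma\exp(Y+Y').
\end{equation}
Here $Y'$ is small and central in $\g^\sigma$, and $Y\in[\g^\sigma,\g^\sigma]=\mathfrak{sl}_2$ is close to a nonzero nilpotent. In these terms $\Delta$ is a unit times $\det Y$.

\begin{lemma}\label{lem:finite}
For a generic polygon, $M(z)\in G^\circ$ for all $z\in\CC^*$, and $\Delta(M(z))$ has simple zeros. Near any $z_0\in\CC^*$, a meromorphic commuting sequence with bounded eigenvalues in the adjoint representation is holomorphic.
\end{lemma}

\begin{proof}
By lemma \ref{lem:frames}, $(\rho_0,A,\ell)\mapsto\rho_0M(1)\rho_0^{-1}$ is a submersion. The scaling (\ref{scaling}) is an automorphism of the space of Lax sequences, so the same is true with any $z_0$ in place of $1$. By parametric transversality, a generic curve $M(z)$ stays in $G^\circ$ and is transverse to $\Delta=0$.

The last claim is clear where $M$ is regular semisimple. At a zero of $\Delta(M)$, use (\ref{sl2}). An element of the centralizer is $\varphi Y$ plus a central element of $\g^\sigma$. If its eigenvalues are bounded, so are the central part and $\varphi^2\det Y$. Since $\det Y$ has a simple zero, $\varphi$ is holomorphic.
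\end{proof}

\subsection{The two poles}

Let $\ep$ be $z$ or $t$, and let $\FF=\CC((\ep))$. We will use the following data:
\begin{itemize}
\item the preimage $\Pb\subset G[[\ep]]$ of a block triangular group with Levi factor $L_*\supset L$, with Lie algebra $\p$ and pro-unipotent radical $\Pb_1$;
\item a monomial matrix $u\in\PGL(m,\FF)$ normalizing $L_*$, with underlying permutation matrix $\bar u$;
\item a rational cocharacter $\nu$ of $S$, whose centralizer $G_\nu$ contains $L_*$ and $\bar u$.
\end{itemize}
The signs of the weights of $\nu$ give Iwahori decompositions $\Pb_1=\Ub^+\Ub^0\Ub^-$ and $\p=\p^+\oplus\p^0\oplus\p^-$. Let $|\nu|$ be the sum of the positive weights of $\nu$ on $\g$. We consider four conditions.
\begin{itemize}
\item[(i)] $u\Ub^+u^{-1}\subset\Ub^+$, $\ u\Ub^0u^{-1}=\Ub^0$, $\ u^{-1}\Ub^-u\subset\Ub^-$.
\item[(ii)] There is a diagonal matrix of fractional powers of $\ep$, commuting with $L_*$, which conjugates $u$ to $\ep^\nu\bar u$. After this rescaling, $\p^0$ consists of those elements of $\g_\nu(\FF)$ that have become integral, and $\Ub^0$ reduces to $1$ at $\ep=0$.
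\item[(iii)] After a constant gauge that depends holomorphically on the polygon, $Q_i\in\Pb_1\lambda_iu\Pb_1$ with $\lambda_i\in L_*$.
\item[(iv)] The {\it leading term} $\overline M=\lambda_0\bar u\cdots\lambda_{N-1}\bar u$ is regular semisimple in $G_\nu$.
\end{itemize}
Part (a) of the next lemma is a version, for ordinary conjugation, of the Hodge--Newton decomposition of \cite{GHKR}.

\begin{lemma}\label{lem:local}
Assume {\rm(i)--(iii)}.

{\rm(a)} A gauge in $\Pb_1$ takes each $Q_i$ into $\Ub^0\lambda_iu$.

{\rm(b)} $\Delta(M)$ has a pole of order at most $N|\nu|$, with equality if and only if {\rm(iv)} holds.

\noindent Assume also {\rm(iv)}.

{\rm(c)} If $a_i\in\g(\FF)$ and $\partial a$ is tangent to the space of Lax sequences, then $a$ is the sum of a commuting sequence and a sequence in $\g[[\ep]]$.

{\rm(d)} A commuting sequence over $\FF$ with integral eigenvalues lies in $\g[[\ep]]$. Modulo those whose eigenvalues vanish at $\ep=0$, such sequences form a space isomorphic to the centralizer of $\overline M$ in $\lf_*$.
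\end{lemma}

\begin{proof}
(a) Put $u_i=\lambda_iu$, and define $\Pi_j$, $\Psi_j$ for $j\in\ZZ$ by $\Pi_0=\Psi_0=1$, $\Pi_{j+1}=\Pi_ju_j$, $\Psi_{j+1}=\Psi_jQ_j$. By (i), $\Pb_1u_i\Pb_1=\Ub^+u_i\Pb_1$. So there are $v_i\in\Ub^+$ with $\Psi_j\in v_0u_0\cdots v_{j-1}u_{j-1}\Pb_1$ for all $j\ge0$. By (ii) the product $g^+=\prod_{i\ge0}\Pi_iv_i\Pi_i^{-1}$ converges, and $\Psi_j\Pb_1=g^+\Pi_j\Pb_1$ for $j\ge0$. In the same way there is $g^-\in\Ub^-$ with $(g^+)^{-1}\Psi_j\Pb_1=g^-\Pi_j\Pb_1$ for $j\le0$. This $g^-$ fixes $\Pi_j\Pb_1$ for $j\ge0$. Therefore $p_j=\Psi_j^{-1}g^+g^-\Pi_j$ lies in $\Pb_1$ for all $j$, and $p_j^{-1}Q_jp_{j+1}=u_j$.

Let $q=p_0^{-1}p_N$. Then $\Pi_j^{-1}q\Pi_j=p_j^{-1}p_{j+N}\in\Pb_1$ for all $j\in\ZZ$, which forces the components of $q$ in $\Ub^\pm$ to be trivial. The periodic gauge defined by $p_0,\dots,p_{N-1}$ takes $Q$ to $(u_0,\dots,u_{N-2},u_{N-1}q^{-1})$. We use this gauge for the rest of the proof.

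(b) After rescaling, $M$ is $\ep^{N\nu}$ times an integral element of $G_\nu$ with reduction $\overline M$. The roots outside $G_\nu$ contribute a pole of order $N|\nu|$. The others contribute an integral factor, which is a unit exactly when (iv) holds.

(c) The variation of the gauge in (iii) changes $a$ only by constants. So we may assume
\[
(\partial a)_i\in\p+\Ad(Q_i)\p=\p^+\oplus\p^0\oplus\Ad(Q_i)\p^-,
\]
and we can treat the three components of $a$ separately. The positive one satisfies
\[
a_i^+=\sum_{j\ge0}\Ad(Q_i\cdots Q_{i+j-1})(\partial a^+)_{i+j}\in\p^+ .
\]
Summing backwards gives $a_i^-\in\p^-$. For the middle one we have $(1-\Ad M)a_0^0\in\p^0$. By (iv) and Hensel's lemma, the rescaled integral form of $\g_\nu$ splits into a summand of rank $r$, which reduces to a Cartan subalgebra, and a summand on which $1-\Ad M$ is invertible. A centralizer has dimension at least $r$, so the first summand is the kernel of $1-\Ad M$. The two projections are defined over $\FF$ and preserve $\p^0$. Hence $a_0^0$ is congruent modulo $\p^0$ to an element of the kernel, and $a^0$ is congruent to the commuting sequence generated by that element.

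(d) The element $c_0$ lies in the kernel just described. After rescaling, its leading coefficient is a nonzero element of the Cartan subalgebra centralizing $\overline M$, so it has a nonzero eigenvalue. Thus the eigenvalues are integral only if $c_0\in\p^0$, and then every $c_i\in\p^0$. They vanish at $\ep=0$ exactly when the reduction of $c_0$ does. This reduction lies in $\lf_*$ and commutes with $\overline M$. Conversely, any such element of $\lf_*\subset\p^0$ is the reduction of its projection to the kernel.
\end{proof}

Let $d_0$ and $d_\infty$ be the dimensions of the centralizer in (d) at the two poles. Define $0<m_1,m_2<m$ by $km_1\equiv-1$ and $km_2\equiv1$ mod $m$, so that $m_1+m_2=m$.

\begin{lemma}\label{lem:ends}
For a generic polygon, {\rm(i)--(iv)} hold at both poles for suitable data, and the two values of $|\nu|$ add up to $\dim X$. For Grassmannians,
\[
d_0=n\left(\gcd(N,m_1)+\gcd(N,m_2)\right)-1,\qquad d_\infty=n\left(m-2+\gcd(N,2)\right)-1 .
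\]
For the Cayley plane, $d_0=d_\infty=4$ if $N$ is odd, and $d_0=d_\infty=6$ if $N$ is even.
\end{lemma}

\begin{proof}
{\it The pole $z=0$.} Take $\Pb=\Bb$, $L_*=L$ and $u=s_0\Lambda$. For generic $C_i$ we have $\exp(tC_i)\in U_{01}Ls_0U_{01}$, which gives (iii).

View $u$ as a permutation of $\ZZ$. Modulo $m$ it has two cycles: that of $1$, of length $m_1$, and that of $0$, of length $m_2$. Let $I_1,I_2\subset\ZZ$ be their preimages. The only pairs whose order $u$ reverses are $(a,a+1)$ with $a\equiv-k$, and for these $a\in I_1$, $a+1\in I_2$. So $u$ shifts the ordered set $I_j$ by some number $k_j$ of places, and
\[
k_1m=km_1+1,\qquad k_2m=km_2-1 .
\]
Let $\nu$ be $-k_j/m_j$ on $I_j$. Then $\Ub^+$ is the product of the $U_{ab}$ with $a<b$, $a\in I_2$, $b\in I_1$, and $\Ub^-$ is the product of those with $a<b$, $a\in I_1$, $b\in I_2$. Condition (i) follows from the list of reversed pairs. For (ii), multiply $e_a$ by $z^{l/m_j}$ when $a$ is the $l$th element of $I_j$. Since $k_1/m_1-k_2/m_2=1/(m_1m_2)$, we get $|\nu|=\dim\g_{12}$.

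As $\ell_0$ varies, $\overline M$ runs through the whole coset $L\bar u^N$. For Grassmannians, a generic element of this coset has simple spectrum, and each cycle of $\bar u^N$ contributes $n$ to the dimension of its block diagonal centralizer. Subtracting one for the scalars gives $d_0$. For the Cayley plane $\bar u$ is a transposition. If $N$ is even, $\overline M$ is generic in $L$, and $d_0=6$. If $N$ is odd, $\bar u$ acts by $-1$ on $\so_2$, so $\overline M$ acts on $\so_{10}$ as a generic element of the non-identity component of $S(O(8)\times O(2))$. The eigenvalues of this element are $1,1,-1,-1$ and three generic reciprocal pairs. So it is regular, and its centralizer in $\so_8\oplus\so_2\oplus\CC$ has dimension $3+0+1$.

\smallskip
{\it The pole $z=\infty$, Cayley plane.} Take $\Pb=\Bb^-$ and $u=s_1\Lambda$. Now $\exp(tC_i)\in\Pb_1$, and generically $\exp(A_i')\in U_{21}Ls_1U_{21}$. The reflection $a\mapsto2-a$ turns this into the previous situation with $k$ replaced by $-1$, and the same proof applies. In particular $|\nu|=8$.

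\smallskip
{\it The pole $z=\infty$, Grassmannians.} By (\ref{I}), $K_i=y_{i-1}\cap x_i$ has dimension $n$ and $H_i=y_{i-1}+x_i$ has codimension $n$. Suppose for the moment that
\begin{equation}\label{transv}
K_{i+1}\cap H_i=0,\qquad K_i\cap H_{i+1}=0 .
\end{equation}
Then $y_i=V_i^1\oplus V_i^2$ and $x_i=V_i^3\oplus V_i^4$, where
\[
V_i^1=y_i\cap H_i,\quad V_i^2=K_{i+1},\quad V_i^3=K_i,\quad V_i^4=x_i\cap H_{i+1}.
\]
The dimensions are $n$ times $(k-1,1,1,m-k-1)$. In frames adapted to these splittings we have $Q_i=t^\omega g_i$, where $g_i$ is the transition matrix. Since $V_{i+1}^3=V_i^2$ and
\[
V_{i+1}^1+V_{i+1}^3+V_{i+1}^4=H_{i+1}=V_i^1+V_i^2+V_i^4,
\]
exchanging the two middle block columns of $g_i$ gives
\[
g_is_k=\begin{pmatrix}g_{11}&0&g_{12}&g_{14}\\ g_{21}&g_{23}&g_{22}&g_{24}\\ 0&0&g_{32}&0\\ g_{41}&0&g_{42}&g_{44}\end{pmatrix}.
\]
The block $g_{44}$ is invertible, because $x_{i+1}$ maps onto $H_{i+1}/y_i$. So a column operation removes $g_{41}$, and $g_is_k=v\kappa v'$. Here $v\in U$, the matrix $\kappa$ is block lower triangular and commutes with $t^\omega$, and $v'$ differs from $1$ only in the block $(4,1)$. Hence
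\[
Q_i=(t^\omega vt^{-\omega})\,\kappa\,(t^\omega s_k)\,v' .
\]
This is (iii), with $u=t^\omega s_k$ and with $\Pb$ the preimage of the lower triangular group for these four blocks. Conditions (i) and (ii) are immediate for $\nu=(1,\frac12,\frac12,0)$, the rescaling being $e_{k+1}\mapsto t^{-1/2}e_{k+1}$. We get $|\nu|=(k(m-k)-1)n^2=\dim X-\dim\g_{12}$. The value of $d_\infty$ follows from (iv) as before.

It remains to find one polygon satisfying the open conditions (\ref{transv}) and (iv). We may assume $n=1$: for general $n$, take a direct sum of $n$ examples and multiply their matrices $\ell_0$ by generic scalars. For $n=1$, the $\widehat{A'_i}$ are generic singular $k\times k$ matrices. In the frame $\rho_i$, the line $K_i$ is spanned by their kernel vector $\kappa_i=(-D_i^{-1}b_i',1)$, placed in the last $k$ coordinates. The hyperplane $H_i$ is the kernel of
\[
\varphi_i(v)=(1,-b_iD_i^{-1})\,(v_{\le k}-A_i'v_{>k}).
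\]
The conditions (\ref{transv}) say that $\alpha_i=\varphi_i(\kappa_{i+1})$ and $\beta_i=\varphi_{i+1}(\kappa_i)$ are nonzero, the frames being compared by (\ref{frame}). We find $\alpha_i=(1,-b_iD_i^{-1})\,\ell_i\,w\kappa_{i+1}$, which is generically nonzero. In the frame $\rho_{i+1}$, and modulo $y_i$, the vector $\kappa_i$ becomes $w^{-1}\ell_i^{-1}\kappa_i$, whose entry in position $m-k$ is nonzero. Since $m-k>k$, the number $\beta_i$ is a nonconstant affine function of the $(1,m-k)$ entry of $A_{i+1}$. This entry occurs in no $\alpha_j$, and in no $\beta_j$ with $j\not\equiv i$ mod $N$. So (\ref{transv}) holds generically.

For (iv), each of the three diagonal blocks of $\overline M$ must have simple spectrum. With $\kappa_i$ as basis vectors, $g_{23}=1$ and $g_{32}=\alpha_{i+1}/\beta_i$. For odd $N$ the middle block is antidiagonal, so its eigenvalues are distinct. For even $N$ they are the products of $\alpha_{i+1}/\beta_i$ over even and over odd $i$. These are generically distinct, by the previous paragraph.

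By lemma \ref{lem:local}(a), the eigenvalues of the first block are the inverses of the nonzero eigenvalues of $(t^NM^{-1})|_{t=0}$. When all $\ell_i=1$, the latter are, up to sign, those of the product of the $\widehat{A'_i}$, which generically has simple spectrum. The eigenvalues of the last block are the nonzero eigenvalues of $M|_{t=0}$. When $\ell_i=1$ and $A'_i=A'$ for all $i$, they are those of $\psi^N$, where $\psi$ acts on $o^-$ by
\[
\psi(e_b)=e_{b+k}+\sum_{a\le k}A'_{ab}\,e_{a+k},
\]
the first term being omitted if $b+k>m$. Take $A'_{ab}=0$ unless $a\equiv b$ mod $k$. Then $\psi$ is a direct sum of $k$ arbitrary companion matrices, and it is singular exactly when $\widehat{A'}$ is. So we can make $\widehat{A'}$ singular and the spectrum of $\psi^N$ simple. Singular matrices form an irreducible variety, so the spectrum is simple generically.
\end{proof}

\subsection{The Prym variety}

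Let $\h$ be the abstract Cartan subalgebra and $W$ the Weyl group. The {\it cameral curve} $\pi:\Sigma\to\PP^1$ is the smooth completion of the curve of pairs ($z$, Borel subgroup containing $M(z)$), taken over the locus $\Delta(M(z))\ne0$. It is a $W$-cover. Its {\it Prym variety} is the identity component of the $W$-invariants in the tensor product of $\mathrm{Jac}\,\Sigma$ with the cocharacter lattice (\cite{Do}).

Let $\cf$ be the sheaf on $\PP^1$ of holomorphic commuting sequences. A point of $\Sigma$ identifies the centralizer of $M(z)$ in $\g$ with $\h$. By lemmas \ref{lem:finite} and \ref{lem:local}(d), a commuting sequence is holomorphic exactly when its eigenvalues are. So, on all of $\PP^1$,
\[
\cf=(\pi_*\mathcal O_\Sigma\otimes\h)^W .
\]
Let $\Kc\subset\cf$ be the subsheaf of locally constant functions with values in the kernel of the exponential map of $\h$. Its sections satisfy $\exp c_i=1$.

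\begin{lemma}\label{lem:prym}
For a generic polygon, the quotient $\Ac$ of $H^1(\PP^1,\cf)$ by the image of $H^1(\PP^1,\Kc)$ is an abelian variety isogenous to the Prym variety. Its dimension is
\begin{equation}\label{tau}
\tau=\tfrac12\left(N\dim X-d_0-d_\infty\right).
\end{equation}
\end{lemma}

\begin{proof}
Since $\pi$ is finite, the cohomology of $\cf$ and of $\Kc\otimes\mathbb Q$ is obtained by taking $W$-invariants on $\Sigma$. The first claim then follows from the isomorphism $H^1(\Sigma,\mathbb R)\cong H^1(\Sigma,\mathcal O)$.

A global section of $\cf$ is an infinitesimal automorphism of the polygon, so it is zero. Hence $(H^0(\Sigma)\otimes\h)^W=0$, and by duality $(H^2(\Sigma)\otimes\h)^W=0$. So $2\dim\Ac$ is minus the Euler characteristic of $\Kc$. By lemmas \ref{lem:local}(b) and \ref{lem:ends}, $\Delta(M)$ has $N\dim X$ zeros in $\CC^*$. At each of them the local monodromy is a reflection, by (\ref{sl2}), and the stalk of $\Kc$ has rank $r-1$. At the poles the stalks have ranks $d_0$ and $d_\infty$, by lemma \ref{lem:local}(d). The Euler characteristic is therefore $2r-N\dim X-(r-d_0)-(r-d_\infty)$.
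\end{proof}

\section{Integrability on twisted polygons}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a Grassmannian $\Gr(p,q)$ with $q\ne2p$, or the Cayley plane. Let $N\ge1$, and let $\tau$ be given by {\rm(\ref{tau})} and lemma {\rm\ref{lem:ends}}.
\begin{enumerate}
\item The pentagram map is Liouville integrable on $\Pm_N$. It preserves a Poisson structure of generic rank $2\tau$, and the spectral invariants provide $N\dim X-\tau$ independent integrals in involution.
\item Each irreducible component of a generic level set of the spectral invariants is birational to an abelian variety of dimension $\tau$, isogenous to the Prym variety of the cameral curve. The map $T$ permutes these components, and any power of $T$ that preserves one of them acts on it by a translation.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a generic polygon. The gradients of class functions span the centralizer of a generic element of $G$. So the sequences (\ref{grad}) span a $\CC[z,t]$-module of rank $r$, whose elements we call {\it gradient sequences}. At each pole they are dense in the space of commuting sequences over $\FF$.

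{\it The tangent space to a level set.} Let $\dot Q$ be a tangent vector to the space of Lax sequences that annihilates all spectral invariants. For generic $z$, the vector $\dot MM^{-1}$ is orthogonal to the centralizer of $M$, so it lies in the image of $1-\Ad M$. This operator has constant rank on $\CC^*$, by lemma \ref{lem:finite}. Hence $\dot MM^{-1}=(1-\Ad M)a_0$ for some $a_0\in\g[z,t]$. Define $a_1,a_2,\dots$ by $(\partial a)_i=\dot Q_iQ_i^{-1}$. Summing over a period shows that $a_N=a_0$.

By lemma \ref{lem:local}(c) at $z=\infty$, we can subtract a gradient sequence from $a$ and assume that $a_i\in\g[t]$. By the same lemma at $z=0$, there is a gradient sequence $c$ with $a_i-c_i\in\g[z]$. Then $a-c_{<0}$ is constant, so $\dot Q$ equals $\partial(c_{<0})$ up to a gauge direction. Together with theorem \ref{thm:poisson}, this shows that the tangent space to the level set is exactly the span of the Hamiltonian fields of the spectral invariants.

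For a commuting sequence $c$ in $\g[z,t]$, the vector $\partial(c_{<0})$ is a gauge direction exactly when $c$ is the sum of commuting sequences in $\g[z]$ and in $\g[t]$. These are the \v Cech coboundaries for the standard cover of $\PP^1$. So the tangent space is $H^1(\PP^1,\cf)$, of dimension $\tau$.

Let $\mathcal F$ be the span of the differentials of the spectral invariants. We have shown that $\dim\mathcal F=N\dim X-\tau$, and that the Poisson tensor maps $\mathcal F$ onto its annihilator. So $\mathcal F$ is its own orthogonal for the Poisson form, and this form has rank $2\tau$. This proves the first part.

{\it Integration of the flows.} We use the factorization method of \cite{RS}. Choose a space $\mathcal H$ of gradient sequences that maps isomorphically onto $H^1(\PP^1,\cf)$. For $c\in\mathcal H$ consider the Birkhoff factorization
\[
\exp(c_i)=(g_i^-)^{-1}g_i^+,
\]
with $g_i^+$ holomorphic on $\CC$, $g_i^-$ holomorphic away from $0$, and $g_i^-(\infty)=1$. It exists near $c=0$ (\cite{PS}). By the analytic Fredholm theorem for the associated Toeplitz operators, it exists outside a proper analytic subset of $\mathcal H$ and is meromorphic in $c$. As $c$ is a commuting sequence,
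\[
Q_i^c:=g_i^-Q_i(g_{i+1}^-)^{-1}=g_i^+Q_i(g_{i+1}^+)^{-1}.
\]
In particular $Q^c_i$ is a Laurent polynomial of bounded degree. Differentiating the factorization in a direction $c'$ gives $\dot g_i^-(g_i^-)^{-1}=-(\Ad(g_i^-)c_i')_{<0}$, and $\Ad(g_i^-)c_i'$ is the gradient of the same spectral invariant at $Q^c$. So $c\mapsto Q^c$ integrates the fields (\ref{flow}). Taking the polygon of $Q^c$, we get a meromorphic map $\Phi$ from $\mathcal H$ to the component of the level set through our polygon. It is a local isomorphism at $0$, and it takes constant vector fields to Hamiltonian ones.

We claim that $\Phi$ descends to $\Ac$. A \v Cech cocycle of $\cf$, on any open cover, can be exponentiated, because sections of $\cf$ commute. It then defines $G$-bundles $\mathcal E_i$ on $\PP^1$, and the $Q_i$ define isomorphisms $\mathcal E_{i+1}\to\mathcal E_i$ over $\CC^*$. Up to isomorphism, these data do not change if we add a coboundary or a cocycle of $\Kc$. The sequence $Q^c$ is their expression in global trivializations, which are unique up to a constant gauge. This proves the claim.

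Since $\Ac$ is projective, $\Phi$ is a rational map on $\Ac$. It is dominant onto the component, and generically finite. Suppose it takes the same value at two generic points. By uniqueness of solutions of the Hamiltonian equations, their difference is a period of $\Phi$. So the component is birational to the quotient of $\Ac$ by the finite group of periods.

Finally, $T$ is birational and preserves the spectral invariants and their Hamiltonian fields. A birational automorphism of an abelian variety is regular, and if it preserves all invariant vector fields it is a translation.
\end{proof}

\begin{example}
For $\PP^2$ we get $\tau=N-1$ for odd $N$ and $\tau=N-2$ for even $N$, as in \cite{OST} and \cite{Sol}. For $\PP^3$ and odd $N$ we get $3\lfloor N/2\rfloor$, or one less if $3$ divides $N$, as in \cite{KS2}. For lines in $\PP^4$,
\[
\tau=\tfrac12\left(5N-1-2\gcd(N,2)-\gcd(N,3)\right).
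\]
For the Cayley plane, $\tau=8N-4$ for odd $N$ and $\tau=8N-6$ for even $N$.
\end{example}

\begin{remark}
For the real and quaternionic Grassmannians and for the real octonionic plane, the map and the integrals are defined over $\mathbb R$. So is the bracket, since (\ref{flow}) uses only the Killing form and the powers of $z$. Real polygons are Zariski dense, so Liouville integrability holds for them as well.
\end{remark}

\section{Integrability on closed polygons}

Closed polygons are not generic among twisted ones, so the genericity statements of section 6 have to be proved again. We will deduce them from a transversality property of the symplectic leaves.

\begin{lemma}\label{lem:poly}
There is an integer $j$ such that, for generic matrices $Q_0,\dots,Q_{j-1}$ of the form {\rm(\ref{Q})}, the equations $Y_i=\Ad(Q_i)Y_{i+1}$ have no nonzero solution $Y_0,\dots,Y_j\in\g[z]$ of degree at most two.
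\end{lemma}

\begin{proof}
We first show that the cameral curve of a generic twisted polygon is connected. By lemma \ref{lem:frames} and the scaling, the map $(\rho_0,A,\ell,z)\mapsto\rho_0M(z)\rho_0^{-1}$ is dominant with irreducible generic fibers. So the total family of cameral curves is connected, with Galois group $W$. The monodromy group of its generic member is then a normal subgroup of $W$. It contains a reflection, and all reflections are conjugate in types $A$ and $E_6$. So it is $W$.

Suppose the lemma fails. The existence of a solution is a closed condition, so there is one for every $j$ and every choice of the $Q_i$. Take a generic twisted $N$-gon with $N\dim X>2(\dim G-r)$. The spaces of those $Y_0$ for which all $Y_i$ with $|i|\le j$ are polynomials of degree at most two are nonzero and decreasing. Their intersection is nonzero and stable under $\Ad M$. So it contains some $Y\ne0$ with $\Ad(M)Y=\mu Y$, $\mu\in\CC$.

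Recall that $\Sigma$ is connected and that $W$ is transitive on roots. If $\mu\ne1$, then every root of $M$ is identically $\mu$, which is impossible since $\Delta(M)$ has zeros. If $\mu=1$, then no root of $Y$ vanishes identically on $\Sigma$. The product of the roots of $Y$ is then a nonzero polynomial in $z$ of degree at most $2(\dim G-r)$. But it vanishes at all $N\dim X$ branch points in $\CC^*$, a contradiction.
\end{proof}

From now on $N$ is large. Consider the following conditions: regularity of $y$ and of $T(y)$, the conditions used for (iii) in lemma \ref{lem:ends}, and the conclusion of lemma \ref{lem:poly}. Each is a generic condition on strings of consecutive vertices of bounded length, since the frames are determined by the two osculating flags. So they all hold for a generic closed $N$-gon. Also, $G$ acts generically freely on $X^N$, and we choose the model $\Pm_N$ so that it contains the generic closed polygon.

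Let $\Yc\subset\Zc^N$ be the manifold of sequences that are equivalent, by a constant gauge, to the Lax sequence of a polygon with these properties. Let $\Yc_1\subset\Yc$ be given by $M(1)=1$. It is smooth and irreducible, being a bundle over an open subset of $X^N$ with fiber $G^{N-1}$.

\begin{lemma}\label{lem:closed}
At a generic point of $\Yc_1$, lemma {\rm\ref{lem:finite}} holds away from $z=1$, the derivative $M'(1)$ is regular semisimple, and {\rm(iv)} holds at both poles.
\end{lemma}

\begin{proof}
Fix $Q\in\Yc_1$ and $z_0\in\CC^*$, and let $J=\g[z]/(z-1)(z-z_0)$. We claim that the values of $\dot MM^{-1}$ on the fields (\ref{flow}) span $J/(1-\Ad M)J$.

A linear form on this quotient can be written $\Res(Y_0,\,\cdot\,)\,dz/z$. Here $Y_0$ has poles bounded by the divisor $(1)+(z_0)$, the residues are taken on this divisor, and $Y_0-\Ad(M)^{-1}Y_0$ is regular there. Let $Y_i$ be the rational function that has the polar part of $\Ad(Q_0\cdots Q_{i-1})^{-1}Y_0$ on the divisor, has no other poles, and vanishes at $z=0$. The sequence $Y$ is periodic, and $\partial Y$ is a Laurent polynomial. On the first field in (\ref{flow}) our form takes the value
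\[
\sum_i\Res\left[(Y_{i+1},(\eta_i)_{<0})-(Y_i,(\xi_i)_{<0})\right]\frac{dz}z=\sum_i\langle(\partial Y)_i,\xi_i\rangle .
\]
To get this equality, note that there is no residue at infinity, move the residues to $z=0$, and drop the truncations using $Y_i(0)=0$. The sequence $\xi$ can be any sequence orthogonal to the gauge directions. So if the form vanishes on all the fields, then $\partial Y=\partial\gamma$ with $\gamma$ constant. Then $(z-1)(z-z_0)(Y-\gamma)$ is a commuting sequence of degree at most two, and it vanishes by lemma \ref{lem:poly}. Thus $Y$ has no poles and the form is zero. This proves the claim.

Gauge directions are tangent to $\Yc_1$ and act on $M$ by conjugation. So the claim for $z_0\ne1$ shows that $M(z_0):\Yc_1\to G$ is a submersion, and the proof of lemma \ref{lem:finite} applies. For $z_0=1$ it shows that $M'(1):\Yc_1\to\g$ is a submersion.

The claim also shows that the fields (\ref{flow}) span the normal space of $\Yc_1$. So their flows connect $\Yc_1$ to an open subset of $\Yc$, and hence to a point where (iv) holds at both poles. By (\ref{flow}), at either pole and up to a constant gauge, the flows multiply the $Q_i$ on the left and right by loops congruent to $1$ modulo $\ep$. These loops lie in $\Pb_1$, so they do not change $\overline M$. By lemma \ref{lem:local}(b), condition (iv) is open and independent of the gauge used in (iii). It therefore holds generically on $\Yc_1$.
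\end{proof}

\begin{theorem}\label{thm:closed}
Let $X$ be as in theorem {\rm\ref{thm:main}}, and let $N$ be sufficiently large. Then $T$ is birational on the moduli space of closed $N$-gons. Each component of a generic level set of the spectral invariants in this space is birational to an abelian variety of dimension
\[
\tau-\tfrac12(\dim G-r),
\]
and any power of $T$ that preserves the component acts on it by a translation.
\end{theorem}

\begin{proof}
By theorem \ref{thm:lax}, $T$ is generically injective on $X^N$, hence birational. The Hamiltonian fields of the spectral invariants conjugate $M(1)$, so they are tangent to the closed polygons. By continuity they are preserved by $T$ there.

By lemma \ref{lem:closed}, the proofs of lemma \ref{lem:prym} and theorem \ref{thm:main} need to be changed only at $z=1$. There $M(z)=\exp((z-1)Y(z))$ with $Y(1)$ regular semisimple. So $\Sigma$ is unramified over $1$, and commuting sequences with bounded eigenvalues are holomorphic. The operator $(z-1)^{-1}(1-\Ad M)$ has constant rank near $1$. For a vector tangent to $\Yc_1$, the variation $\dot MM^{-1}$ is divisible by $z-1$, so we again find $a_0\in\g[z,t]$ with $\dot MM^{-1}=(1-\Ad M)a_0$. Finally, $\Delta(M)$ vanishes to order $\dim G-r$ at $z=1$, so the number of branch points drops by $\dim G-r$. The rest of the two proofs is unchanged.
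\end{proof}

For $\PP^2$ this gives the dimensions $N-4$ and $N-5$ of \cite{Sol}. Closed octonionic $N$-gons move on abelian varieties of dimension $8N-40$ for odd $N$, and $8N-42$ for even $N$.

\end{document}
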